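\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ht}{\widetilde H^1(\Omega)}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{Sharp criteria for irreducibility of the\\
Dirichlet-to-Neumann semigroup on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^d$, $d\ge3$, be a bounded domain whose boundary $\Gamma$ has finite area. Arendt and ter Elst proved that the Dirichlet-to-Neumann semigroup converges in norm to its equilibrium precisely when traces exist and are unique. We determine when uniqueness can be omitted. Existence of traces in $L_q(\Gamma)$ forces uniqueness if and only if $q>2+2(d-2)/(d-1)^2$, and an integral test decides the borderline. Uniqueness also follows if the positive Steklov spectrum is discrete and $\sum k^{-1/(d-1)}\lambda_k^{1-d}<\infty$. This test is sharp too.
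\end{abstract}

\section{Introduction}

In all that follows $d\ge3$, the set $\Omega\subset\R^d$ is open, bounded and connected, and the $(d-1)$-dimensional Hausdorff measure $\sigma$ is finite on $\Gamma=\partial\Omega$. We call such a set a {\bf rough domain}. Arendt and ter Elst \cite{AE} showed that the long-time behaviour of the Dirichlet-to-Neumann semigroup on a rough domain is governed by the existence and the uniqueness of traces. Our aim is to find out how strong a form of existence is needed to make uniqueness automatic.

Write $V=H^1(\Omega)\cap C(\overline\Omega)$ and let $\Ht$ be the closure of $V$ in $H^1(\Omega)$. A function $\varphi\in L_2(\Gamma)$ is a {\bf trace} of $u$ if $(u,\varphi)$ lies in the closure of $\{(v,v|_\Gamma):v\in V\}$ in $H^1(\Omega)\times L_2(\Gamma)$. The trace is {\bf unique} if the zero function has no trace other than $0$. The Dirichlet-to-Neumann operator $D_0$ maps $\varphi$ to $\psi\in L_2(\Gamma)$ if $\varphi$ is a trace of some $u$ with $\int_\Omega\nabla u\cdot\nabla v=\int_\Gamma\psi\,v$ for all $v\in V$. It is self-adjoint, and $S_t=e^{-tD_0}$ is a Markov semigroup. Let $P_S$ and $P$ be the orthogonal projections of $L_2(\Gamma)$ onto $\ker D_0$ and onto the constants.

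By \cite[Theorem 1.1]{AE}, uniqueness of the trace is equivalent to irreducibility of $S$ and to $P_S=P$. By \cite[Theorem 1.2]{AE}, one has $S_t\to P$ in operator norm if and only if each element of $\Ht$ has a trace \emph{and} the trace is unique. Two exponents enter our results:
\[
q_d=2+\frac{2(d-2)}{(d-1)^2}
\qquad\text{and}\qquad
\bar q=\frac{2(d-1)}{d-2}.
\]
The second is the trace exponent of a Lipschitz domain, and $2<q_d<\bar q$.

\paragraph*{A. Integrability of traces.}
Above $q_d$, and only there, uniqueness need not be assumed.

\begin{thm}\label{tA}
Let $q\in(q_d,\infty)$ and $\nu=q/(q-2)$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Each element of $\Ht$ has a trace in $L_q(\Gamma)$.
\item[\rm(ii)] Each element of $\Ht$ has exactly one trace, and this trace is in $L_q(\Gamma)$.
\item[\rm(iii)] There is a $c>0$ with $\|u\|_{L_q(\Gamma)}\le c\,\|u\|_{H^1(\Omega)}$ for all $u\in V$.
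\item[\rm(iv)] There is a $c>0$ with $\|S_t-P_S\|_{L_1\to L_\infty}\le c\,t^{-\nu}$ for all $t>0$.
\item[\rm(v)] There is a $c>0$ with $\|S_t-P\|_{L_1\to L_\infty}\le c\,t^{-\nu}$ for all $t>0$.
\end{itemize}
This fails for $q=q_d$: in every dimension $d\ge3$ there is a rough domain on which each element of $H^1(\Omega)$ has a trace in $L_{q_d}(\Gamma)$ and the trace is not unique.
\end{thm}

For $d=3$ the range is $q>5/2$, that is, $\nu<5$. The borderline can be resolved further. By a {\bf Young function} we mean a convex $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ such that $\Phi(t)/t^2$ is strictly positive and non-decreasing on $(0,\infty)$. Its Orlicz space is denoted by $L_\Phi(\Gamma)$.

\begin{thm}\label{tO}
Let $\Phi$ be a Young function and consider the following conditions.
\begin{itemize}
\item[\rm(i)] $\displaystyle\int_1^\infty\Big(\frac{t^{q_d}}{\Phi(t)}\Big)^{\frac{(d-1)^2}{2d-3}}\,\frac{dt}{t}<\infty$.
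\item[\rm(ii)] The trace is unique on every rough domain in $\R^d$ on which each element of $\Ht$ has a trace in $L_\Phi(\Gamma)$.
\end{itemize}
Then {\rm(i)} implies {\rm(ii)}. They are equivalent if $\Phi(t)/t^q$ is non-increasing for some $q<\bar q$.
\end{thm}

\paragraph*{B. The positive spectrum.}
We say that the {\bf positive spectrum is discrete} if the part of $D_0$ in $(\ker D_0)^\perp$ has compact resolvent. Its eigenvalues, repeated according to multiplicity, are then denoted by $0<\lambda_1\le\lambda_2\le\dots$. Nothing is assumed here about the kernel. Nevertheless, sufficient growth of the $\lambda_k$ makes the kernel one-dimensional.

\begin{thm}\label{tB}
Let $0<\Lambda_1\le\Lambda_2\le\dots$ be unbounded and consider the following conditions.
\begin{itemize}
\item[\rm(i)] $\displaystyle\sum_{k=1}^\infty k^{-\frac1{d-1}}\,\Lambda_k^{1-d}<\infty$.
\item[\rm(ii)] The trace is unique on every rough domain in $\R^d$ whose positive spectrum is discrete with $\lambda_k\ge\Lambda_k$ for all $k$.
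\end{itemize}
Then {\rm(i)} implies {\rm(ii)}. They are equivalent if $\Lambda_k/k^\beta$ is non-increasing for some $\beta<\frac1{d-1}$.
\end{thm}

Under (i) it follows for these domains that $S$ is irreducible, $D_0$ has compact resolvent and $\|S_t-P\|=e^{-\lambda_1t}$. The critical growth $k^{(d-2)/(d-1)^2}$ is slower than the growth $k^{1/(d-1)}$ in Weyl's law. For $d=3$, a bound $\lambda_k\ge c\,k^{1/4}(\log k)^a$ forces irreducibility if and only if $a>1/2$. The additional monotonicity in Theorems~\ref{tO} and~\ref{tB} is used only to construct examples. Without it we do not claim that (i) is necessary.

\paragraph*{C. The size of polar sets.}
A compact set $K\subset\Gamma$ is {\bf polar} if there are $u_m\in V$ with $0\le u_m\le1$, each equal to $1$ near $K$, such that $u_m\to0$ in $H^1(\Omega)$. In the language of \cite{AW}, it has relative capacity zero. Non-uniqueness means that some polar set has positive area. The two thresholds above are therefore the endpoints of the following bounds.

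\begin{thm}\label{tC}
Let $K\subset\Gamma$ be polar.
\begin{itemize}
\item[\rm(a)] Let $q\in[q_d,\bar q)$. If each element of $\Ht$ has a trace in $L_q(\Gamma)$, then
\[
\dim_{\rm H}K\le\frac{2(2d-3)}{(d-1)q-2(d-2)}.
\]
\item[\rm(b)] Let $\beta\in[\frac{d-2}{(d-1)^2},\frac1{d-1}]$ and $c>0$. If the positive spectrum is discrete and $\lambda_k\ge c\,k^\beta$ for all $k$, then
\[
\dim_{\rm H}K\le\frac{2d-3}{1+(d-1)\beta}.
\]
\end{itemize}
Both bounds are attained for all $d$, $q$ and $\beta$.
\end{thm}

The uniqueness problem goes back to the study of Robin boundary conditions by Daners \cite{Dan} and by Arendt and Warma \cite{AW}. Whether existence implies uniqueness was asked in \cite[Section 4]{AE}. The closest earlier work is that of Sauter \cite{Sau}. He proved that the trace is unique on every connected planar domain, which is why we take $d\ge3$. He also proved uniqueness if the boundary is continuous, or if $\Omega$ has positive Lebesgue density almost everywhere on $\Gamma$. Moreover, he constructed a domain in $\R^3$ on which, for certain $p$, all elements of $W^{1,p}(\Omega)$ have a trace although the trace is not unique. So the failure of the bare implication is his result. The contribution here is the positive criteria and their sharpness. Theorem~\ref{tA} covers domains that violate the density condition; see Example~\ref{xdens}. Sharp comparisons of capacity and Hausdorff content under a geometric hypothesis, the $s$-John condition, are due to Guo \cite{Guo}.

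We use several known ideas. The extension by zero is treated as a function of bounded variation, as in \cite{BG}. Optimizing a cut-off function and then applying the Sobolev inequality in one dimension less is a device of Bella and Sch\"affner \cite{BS}. Lemma~\ref{lnondeg} is modelled on the derivation of measure density from a Sobolev inequality, see \cite{HKT}. The iteration over levels and scales is of De Giorgi type, in the spirit of Kilpel\"ainen and Mal\'y \cite{KM}.

Section~\ref{Sreg} collects facts about the regular part of the boundary. In Section~\ref{Scut} we construct cut-off functions, and in Section~\ref{Sloc} we use them to prove a local criterion. It is applied to the integrability of traces in Section~\ref{Sint} and to the spectrum in Section~\ref{Sspec}. The examples that establish sharpness are in Section~\ref{Sex}.

All functions are real valued. We write $E(u)=\int_\Omega|\nabla u|^2$ and $Q(x,r)=x+[-r,r]^d$. The constant $c$ may change from line to line.

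\section{The regular part of the boundary}\label{Sreg}

The next proposition is contained in \cite{AE}; see Section 4, Remark 5.1, and Theorem 6.1 with its proof.

\begin{prop}\label{pAE}\mbox{}
\begin{itemize}
\item[\rm(a)] There is a Borel set $\Gamma_\sigma\subset\Gamma$ of positive measure such that the traces of $0$ are exactly the elements of $L_2(\Gamma\setminus\Gamma_\sigma)$. Thus, if $u$ has a trace $\varphi$, then $\Tr u:=\varphi\,\one_{\Gamma_\sigma}$ is a trace of $u$ which does not depend on $\varphi$.
\item[\rm(b)] One has $D_0=\widehat D_0\oplus0$ on $L_2(\Gamma_\sigma)\oplus L_2(\Gamma\setminus\Gamma_\sigma)$, and $\ker\widehat D_0=\R\one_{\Gamma_\sigma}$. The closed form of $\widehat D_0$ is $\widehat E(\varphi)=\min\{E(u):\Tr u=\varphi\}$, defined on the range of $\Tr$. The minimizer depends linearly on $\varphi$.
\item[\rm(c)] Each element of $\Ht$ has a trace if and only if $\int_{\Gamma_\sigma}u^2\le c\,\|u\|_{H^1(\Omega)}^2$ for some $c$ and all $u\in V$, if and only if $0\notin\sigma_{\rm ess}(\widehat D_0)$. Then $\Tr\colon\Ht\to L_2(\Gamma)$ is continuous.
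\end{itemize}
\end{prop}

In particular, the positive spectrum is discrete exactly when $\widehat D_0$ has compact resolvent, and then $\lambda_k$ is the $(k+1)$-th eigenvalue of $\widehat D_0$. The following lemma is also known \cite{AW,Sau}.

\begin{lemma}\label{lpolar}
If $K$ is polar, then $\sigma(K\cap\Gamma_\sigma)=0$. The trace is unique if and only if $\sigma(K)=0$ for all polar $K$.
\end{lemma}
\begin{proof}
Let $(u_m)$ be as in the definition of a polar set. The restrictions $u_m|_\Gamma$ are bounded in $L_2(\Gamma)$, so suitable convex combinations of their tails converge. The limit is a trace of $0$ and equals $1$ on $K$. This gives the first claim and the `only if' part. If the trace is not unique, then $\one_{\Gamma\setminus\Gamma_\sigma}$ is a non-zero trace of $0$. Egorov's theorem gives a compact $K$ with $\sigma(K)>0$ and $w_m\in V$ with $w_m\to0$ in $H^1(\Omega)$ and $w_m>\frac12$ on $K$. Take $u_m=0\vee2w_m\wedge1$.
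\end{proof}

Let $\|Df\|$ denote the total variation of $f\in BV(\R^d)$. Let $V(x,r)$ be the space of all $w\in V$ which vanish outside $Q(x,r)$.

\begin{lemma}\label{lBV}
Let $w\in V$ and let $f$ be the extension by zero of $w^2|_\Omega$. Then $f\in BV(\R^d)$ and
\[
\|Df\|\le2\,\|w\|_{L_2(\Omega)}\,E(w)^{1/2}+\int_{\Gamma_\sigma}w^2 .
\]
If $w\in V(x,r)$, then also $\|w\|_{L_2(\Omega)}^2\le r\,\|Df\|$.
\end{lemma}
\begin{proof}
A bounded function which is in $W^{1,1}$ off a closed set of finite $\ch^{d-1}$-measure is a special function of bounded variation, and its jump set lies in that closed set up to a null set \cite[Proposition 4.4]{AFP}. This applies to $f$ on a large ball. At a jump point $y\in\Gamma$ both one-sided limits of $f$ lie in $[0,w(y)^2]$. So the first inequality holds with $\Gamma$ in place of $\Gamma_\sigma$. Apply it to $w_n\in V$ with $w_n\to w$ in $H^1(\Omega)$ and $w_n|_\Gamma\to\Tr w$ in $L_2(\Gamma)$, and use the lower semicontinuity of the variation. The last claim follows from $\int f=-\int(y_1-x_1)\,dD_1f(y)$.
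\end{proof}

\section{Cut-off functions}\label{Scut}

The hypotheses of our theorems will be used only through a weak local trace inequality.

\begin{definition}
Let $x\in\Gamma$ and $0<r\le\tau<\infty$, and set $\kappa=r^{2d-3}\,\tau^{1-d}$. The triple $(x,r,\tau)$ is {\bf admissible} if
\[
\sigma(\Gamma_\sigma\cap[w>\tfrac12])\le\tau\,E(w)
\qquad\text{for all $w\in V(x,r)$ with $E(w)\le\kappa$.}
\]
\end{definition}

Put $\gamma=\frac{d-1}{d-2}$. The point of the next lemma is that $\gamma>1$.

\begin{lemma}\label{lcut}
There is a $c_0\ge1$, depending only on $d$, with the following property. Let $(x,r,\tau)$ be admissible and let $w\in V(x,r)$ with $0\le w\le1$ and $E(w)\le\kappa$. Set $A=\Omega\cap[w=1]$. Then $|A|\le18\,r\,\tau E(w)$. Moreover, for all $\rho>0$ and $h\in(0,1]$ there is a Lipschitz function $\eta$ with $\one_{Q(x,\rho)}\le\eta\le\one_{Q(x,\rho+hr)}$ and
\[
\int_A|\nabla\eta|^2\le c_0\,h^{-3}\,\kappa\,\Big(\frac{E(w)}{\kappa}\Big)^\gamma .
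\]
\end{lemma}
\begin{proof}
Let $z=(2w-1)^+$, let $f$ be the extension by zero of $z^2|_\Omega$ and let $M=\|Df\|$. Then $f\ge\one_A$, $E(z)\le4E(w)$ and $\int_{\Gamma_\sigma}z^2\le\tau E(w)$. Lemma~\ref{lBV} gives
\[
M\le4\,(rM\,E(w))^{1/2}+\tau E(w)\le\tfrac12M+(8r+\tau)E(w).
\]
Hence $M\le18\,\tau E(w)$. Since $|A|\le rM$, the first claim follows.

For $i\in\{1,\dots,d\}$ and $t>0$ let $m_i(t)=\ch^{d-1}(\{y\in A:|y_i-x_i|=t\})$. Apply the Sobolev inequality $\|g\|_{L_\gamma(\R^{d-1})}\le c\,\|\nabla g\|_{L_1(\R^{d-1})}$ to mollifications of $f$ on each hyperplane $y_i={\rm const}$, and integrate over $y_i$. By Fatou's lemma,
\[
\int_0^\infty m_i(t)^{1/\gamma}\,dt\le c_1M,
\]
where $c_1$ depends only on $d$. Therefore the set
\[
J_i=\Big\{t\in(\rho,\rho+hr):m_i(t)^{1/\gamma}\le\frac{2c_1M}{hr}\Big\}
\]
has measure at least $hr/2$. Define
\[
\eta(y)=\prod_{i=1}^d\frac{|J_i\cap(|y_i-x_i|,\infty)|}{|J_i|}.
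\]
Then $\eta$ lies between the two indicator functions, and $|\partial_i\eta(y)|\le|J_i|^{-1}\one_{J_i}(|y_i-x_i|)$ almost everywhere. So
\[
\int_A|\partial_i\eta|^2\le\frac1{|J_i|^2}\int_{J_i}m_i
\le\frac2{hr}\Big(\frac{36\,c_1\tau E(w)}{hr}\Big)^\gamma .
\]
It remains to note that $r^{-1-\gamma}\tau^\gamma=\kappa^{1-\gamma}$ and $1+\gamma\le3$.
\end{proof}

From now on $\delta\in(0,1)$ is fixed by
\begin{equation}\label{edelta}
c_0\,\delta^{\gamma-1}=8^{-d-1}.
\end{equation}

\begin{lemma}\label{lnondeg}
Let $(x,r,\tau)$ be admissible. If $w\in V(x,r)$, $0\le w\le1$ and $w=1$ on $\Omega\cap Q(x,r/2)$, then $E(w)>\delta\kappa$.
\end{lemma}
\begin{proof}
Suppose not. Put $\rho_j=(1+2^{-j})\,r/4$ and $w_0=w$. We construct $w_j\in V(x,r)$ with $0\le w_j\le1$, $w_j=1$ on $\Omega\cap Q(x,\rho_j)$ and $E(w_j)\le8^{-j(d-2)}\delta\kappa$. Given $w_j$, let $w_{j+1}$ be the function $\eta$ of Lemma~\ref{lcut} for $\rho=\rho_{j+1}$ and $h=2^{-j-3}$. It vanishes outside $Q(x,\rho_j)$, so by \eqref{edelta}
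\[
E(w_{j+1})\le c_0\,8^{j+3}\,8^{-j(d-1)}\delta^\gamma\kappa=8^{-(j+1)(d-2)}\delta\kappa .
\]
Now $|\Omega\cap Q(x,r/4)|\le18\,r\,\tau E(w_j)\to0$. This is impossible since $x\in\Gamma$.
\end{proof}

\section{A local criterion}\label{Sloc}

Let $K$ be polar, let $s>0$ and suppose that $\ch^s(K)>0$. By Frostman's lemma \cite[Theorem 8.8]{Mat} there is a probability measure $\mu$ on $K$ with
\begin{equation}\label{efrost}
\mu(Q(y,r))\le c_\mu\,r^s\qquad(y\in\R^d,\ r>0).
\end{equation}
We fix $K$, $s$ and $\mu$ in this section. First we find functions whose energy is controlled both in space and between levels.

\begin{lemma}\label{llevels}
For $\mu$-almost every $x$ and every $\eps>0$ there is a $v\in V$ with $v\ge0$, $v(x)\ge\frac12$, $\|v\|_{H^1(\Omega)}\le\eps$ and
\begin{equation}\label{elevels}
\int_{\Omega\cap Q(x,2^{-n})\cap[a<v<b]}|\nabla v|^2\le\eps\,2^{-ns}\,(b-a)
\qquad(n\in\N,\ a<b).
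\end{equation}
\end{lemma}
\begin{proof}
We show that for fixed $\eps$ such a $v$ exists for all $x$ outside a set of $\mu$-measure at most $2\cdot10^sc_\mu\,\eps$. The lemma then follows from the Borel--Cantelli lemma with $\eps=2^{-m}$.

Choose $u\in V$ with $0\le u\le1$, $u=1$ on $K$ and $\|u\|_{H^1(\Omega)}\le\eps$. The gradient of $u$ vanishes almost everywhere on the preimage of a null set. So for each Borel set $A$ the image under $u$ of the measure $\one_{A\cap\Omega}|\nabla u|^2\,dy$ has a Borel density $g_A$ on $[0,1]$. Note that $\int_0^1g_\Omega\le\eps^2$.

Consider the countably many cubes $Q=Q(y,2^{1-n})$ with $n\in\N$ and $y\in2^{-n}\mathbb{Z}^d$. Call $Q$ heavy at level $t$ if $g_Q(t)>\eps\,2^{-ns}$, and let $B_t$ be the union of the cubes that are heavy at level $t$. The set $\{(x,t):x\in B_t\}$ is Borel. For almost every $t$ one has $\sum_ig_{Q_i}(t)\le g_\Omega(t)$ for all finite, and hence all, disjoint families of these cubes. The $5r$-covering lemma and \eqref{efrost} give $\mu(B_t)\le10^sc_\mu\,g_\Omega(t)/\eps$ for such $t$. Thus $\int_0^1\mu(B_t)\,dt\le10^sc_\mu\,\eps$. By Fubini's theorem the set
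\[
T_x=\{t\in[0,1]:x\notin B_t\}
\]
has measure at least $\frac12$ for all $x\in K$ outside a set of the announced size.

For such an $x$ put $\Psi(t)=|T_x\cap[0,t]|$ and $v=\Psi\circ u$. Then $0\le v\le u$, $v(x)\ge\frac12$ and $\nabla v=\one_{T_x}(u)\,\nabla u$ almost everywhere. The cube $Q(x,2^{-n})$ lies in one of the cubes $Q=Q(y,2^{1-n})$, and $Q$ is not heavy at any level in $T_x$. So the left side of \eqref{elevels} is at most
\[
\int_{T_x\cap[a<\Psi<b]}g_Q\le\eps\,2^{-ns}\,|T_x\cap[a<\Psi<b]|\le\eps\,2^{-ns}(b-a).\qedhere
\]
\end{proof}

The following proposition requires no hypothesis on the rough domain $\Omega$.

\begin{prop}\label{ploc}
For $\mu$-almost every $x$ the following holds. If $n_0\in\N$, the sequence $(\tau_n)_{n\ge n_0}$ is non-increasing and $(x,2^{-n},\tau_n)$ is admissible for all $n\ge n_0$, then
\[
\sum_{n\ge n_0}2^{n(2d-3-s)}\,\tau_n^{d-1}=\infty .
\]
\end{prop}
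\begin{proof}
Let $x$ be as in Lemma~\ref{llevels}. Write $r_n=2^{-n}$ and $\kappa_n=r_n^{2d-3}\tau_n^{1-d}$, so that $\kappa_n\le2^{2d-3}\kappa_{n+1}$. Suppose that the series, which equals $\sum r_n^s/\kappa_n$, converges. For $\eps>0$ take $v$ from Lemma~\ref{llevels} and define levels by
\[
l_{n_0}=\frac18,\qquad l_{n+1}=l_n+\frac{4\,\eps\,r_{n+1}^s}{\delta\,\kappa_{n+1}}.
\]
If $\eps$ is small, then $l_n\le\frac14$ for all $n$. We construct $w_n\in V(x,r_n)$ with $0\le w_n\le1$ and
\begin{equation}\label{eind}
w_n=1\text{ on }Q(x,r_{n+1})\cap[v\ge l_n],\qquad E(w_n)\le\delta\kappa_n .
\end{equation}

Fix a Lipschitz function $\eta_0$, independent of $\eps$, with $\one_{Q(x,r_{n_0+1})}\le\eta_0\le\one_{Q(x,r_{n_0})}$. Since $\|v\|_{H^1(\Omega)}\le\eps$, the function $w_{n_0}=\eta_0\,(8v\wedge1)$ satisfies \eqref{eind} if $\eps$ is small enough. We now fix $\eps$.

Given $w_n$, apply Lemma~\ref{lcut} with $r=r_n$, $\rho=r_{n+2}$ and $h=\frac14$. This gives a function $\eta$ with $\one_{Q(x,r_{n+2})}\le\eta\le\one_{Q(x,r_{n+1})}$. Put
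\[
\psi=0\vee\frac{v-l_n}{l_{n+1}-l_n}\wedge1,\qquad w_{n+1}=\eta\,\psi .
\]
Only the energy bound needs proof. By \eqref{eind}, the function $\psi\,\nabla\eta$ vanishes almost everywhere outside $[w_n=1]$. So Lemma~\ref{lcut}, \eqref{elevels} and \eqref{edelta} give
\[
E(w_{n+1})\le2\cdot4^3c_0\,\delta^\gamma\kappa_n+\frac{2\,\eps\,r_{n+1}^s}{l_{n+1}-l_n}
\le2^{1-d}\delta\kappa_{n+1}+\tfrac12\delta\kappa_{n+1}\le\delta\kappa_{n+1}.
\]
This completes the construction.

Finally, $v$ is continuous and $v(x)\ge\frac12$. Hence $w_n=1$ on all of $\Omega\cap Q(x,r_n/2)$ for large $n$. This contradicts Lemma~\ref{lnondeg}.
\end{proof}

\section{Integrability of traces}\label{Sint}

For a Young function $\Phi$ and $s\in(d-2,d-1]$ define
\[
q(s)=\frac2{d-1}\Big(d-2+\frac{2d-3}s\Big),\qquad
I_s(\Phi)=\int_1^\infty\Big(\frac{t^{q(s)}}{\Phi(t)}\Big)^{\frac{s(d-1)}{2d-3}}\frac{dt}t .
\]
The map $s\mapsto q(s)$ is a decreasing bijection onto $[q_d,\bar q)$, and $I_{d-1}(\Phi)$ is the integral in Theorem~\ref{tO}. Put
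\begin{equation}\label{egR}
g(t)=\frac{t^2}{\Phi(t)},\qquad R(t)=\big(t^{-2}g(t)^{d-1}\big)^{\frac1{2d-3}}.
\end{equation}
Then $g$ is non-increasing and $R$ is a decreasing homeomorphism of $(0,\infty)$.

\begin{lemma}\label{lsum}
Let $\theta\in(0,1)$ and $t_n=R^{-1}(\theta^n)$. Then $\sum_{n\ge0}\theta^{ns}t_n^2<\infty$ if and only if $I_s(\Phi)<\infty$.
\end{lemma}
\begin{proof}
The series equals $\int_0^\infty2t\sum_{n:\,\theta^n<R(t)}\theta^{ns}\,dt$. The inner sum is bounded, and it is comparable to $R(t)^s$ for large $t$. Comparing exponents shows that $\int_1^\infty t\,R(t)^s\,dt=I_s(\Phi)$.
\end{proof}

\begin{thm}\label{tint}
Let $s\in(d-2,d-1]$ and $I_s(\Phi)<\infty$. If each element of $\Ht$ has a trace in $L_\Phi(\Gamma)$, then $\ch^s(K)=0$ for every polar set $K$.
\end{thm}
\begin{proof}
By Proposition~\ref{pAE}(c) and the closed graph theorem, $\Tr\colon\Ht\to L_\Phi(\Gamma)$ is continuous. Lemma~\ref{lBV} gives $\|w\|_{L_2(\Omega)}^2\le c\,r\,\|w\|_{H^1(\Omega)}^2$ for $w\in V(x,r)$. So there is an $n_0$ such that $\|w\|_{H^1(\Omega)}^2\le2E(w)$ for all $x\in\Gamma$ and $w\in V(x,2^{-n_0})$. Hence there is a $b>0$ such that $\int_{\Gamma_\sigma}\Phi(2b\,|w|\,E(w)^{-1/2})\le1$ for all such $w\ne0$. Replacing $\Phi$ by $\Phi(b\,\cdot)$ does not affect the finiteness of $I_s(\Phi)$, so we may assume $b=1$. Then
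\begin{equation}\label{eweak}
\sigma(\Gamma_\sigma\cap[w>\tfrac12])\le\frac1{\Phi(E(w)^{-1/2})}=g(E(w)^{-1/2})\,E(w).
\end{equation}

Let $t_n=R^{-1}(2^{-n})$ and $\tau_n=\max(2^{-n},g(t_n))$. The sequence $(\tau_n)$ is non-increasing, and $2^{-n(2d-3)}\tau_n^{1-d}\le t_n^{-2}$ by \eqref{egR}. If $0<E(w)\le t_n^{-2}$, then $g(E(w)^{-1/2})\le\tau_n$. So by \eqref{eweak} the triple $(x,2^{-n},\tau_n)$ is admissible for all $x\in\Gamma$ and $n\ge n_0$. Moreover,
\[
\sum_n2^{n(2d-3-s)}\tau_n^{d-1}\le\sum_n2^{n(d-2-s)}+\sum_n2^{-ns}t_n^2<\infty
\]
by Lemma~\ref{lsum}. A polar set with $\ch^s(K)>0$ would contradict Proposition~\ref{ploc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tO}, {\rm(i)$\Rightarrow$(ii)}]
Take $s=d-1$ in Theorem~\ref{tint} and use Lemma~\ref{lpolar}.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{tA}]
`(i)$\Rightarrow$(iii)'. Theorem~\ref{tO} with $\Phi(t)=t^q$ shows that $\sigma(\Gamma\setminus\Gamma_\sigma)=0$. So (iii) expresses the continuity of $\Tr\colon\Ht\to L_q(\Gamma)$.

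`(iii)$\Rightarrow$(ii)$\Rightarrow$(i)' is immediate.

`(i)$\Leftrightarrow$(iv)'. Let $\widehat S_t=e^{-t\widehat D_0}$ and let $\widehat P$ be the projection onto the constants in $L_2(\Gamma_\sigma)$. Then $S_t-P_S=(\widehat S_t-\widehat P)\oplus0$. By Varopoulos' theorem \cite[Corollary 2.4.3]{Dav} and the closed graph theorem, the domain of $\widehat E$ is contained in $L_q(\Gamma_\sigma)$ if and only if
\begin{equation}\label{eultra}
\|\widehat S_t\|_{L_1\to L_\infty}\le c\,t^{-\nu}\qquad(0<t\le1).
\end{equation}
Thus each of (i) and (iv) implies \eqref{eultra}. Conversely, assume \eqref{eultra}. Then $\widehat S_1$ is Hilbert--Schmidt, so $\widehat D_0$ has compact resolvent. Now (i) follows from Proposition~\ref{pAE}(b) and (c). Also (iv) follows, because $\|\widehat S_t-\widehat P\|_{L_1\to L_\infty}\le\|\widehat S_{1/2}\|_{L_2\to L_\infty}^2\,e^{-\lambda_1(t-1)}$ for $t\ge1$.

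`(iv)$\Leftrightarrow$(v)'. Condition (iv) implies (ii), and hence $P_S=P$. Condition (v) also implies $P_S=P$, since $S_t\to P_S$ strongly.
\end{proof}

\section{The positive spectrum}\label{Sspec}

Lower bounds for the eigenvalues limit the number of cubes on which the local trace constant is large. This is enough, since Proposition~\ref{ploc} holds almost everywhere. Put
\[
\alpha(s)=\frac{2d-3}s-1 .
\]

\begin{thm}\label{tspec}
Let $s\in(d-\frac32,d-1]$. If the positive spectrum is discrete and
\[
\sum_{k=1}^\infty k^{\alpha(s)-1}\,\lambda_k^{1-d}<\infty,
\]
then $\ch^s(K)=0$ for every polar set $K$.
\end{thm}
\begin{proof}
Suppose that $\ch^s(K)>0$ and let $\mu$ be as in \eqref{efrost}. Write $\alpha=\alpha(s)\in(0,1)$ and $b_k=\lambda_k^{1-d}$. Let $\tau(x,r)\in[0,\infty]$ be the infimum of all $\tau>0$ such that $\int_{\Gamma_\sigma}w^2\le\tau E(w)$ for all $w\in V(x,r)$. It is non-decreasing in $r$.

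There cannot be $k+1$ disjoint cubes $Q(x_i,r)$ with $\tau(x_i,r)>1/\lambda_k$. Indeed, they would carry functions $w_i$ with $E(w_i)<\lambda_k\|\Tr w_i\|_2^2$. Their traces would span a $(k+1)$-dimensional space on which $\widehat E(\varphi)<\lambda_k\|\varphi\|_2^2$ for $\varphi\ne0$, contrary to the min-max principle. Taking a maximal disjoint family, we see that $\{x\in\Gamma:\tau(x,2^{-n})>1/\lambda_k\}$ is contained in a union $N_{k,n}$ of at most $k$ cubes $Q(x_i,2^{1-n})$. Hence
\[
\mu(N_{k,n})\le c\,\min(1,k\,2^{-ns}).
\]
In particular, $\mu$-almost every $x$ lies in $N_{1,n}$ for only finitely many $n$. For $x\in\Gamma\setminus N_{1,n}$,
\[
\tau(x,2^{-n})^{d-1}\le F_n(x):=\sum_{k=1}^\infty(b_k-b_{k+1})\,\one_{N_{k+1,n}}(x),
\]
because $b_{m+1}<\tau(x,2^{-n})^{d-1}\le b_m$ implies $x\in N_{k+1,n}$ for all $k\ge m$. Since $0<\alpha<1$,
\begin{align*}
\int\sum_n2^{ns\alpha}F_n\,d\mu
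&\le c\sum_k(b_k-b_{k+1})\sum_n2^{ns\alpha}\min(1,k\,2^{-ns})\\
&\le c\sum_k(b_k-b_{k+1})\,k^\alpha\le c\sum_kk^{\alpha-1}b_k<\infty .
\end{align*}
Now put $\tau_n=\max(2^{-n},4\,\tau(x,2^{-n}))$. For $\mu$-almost every $x$ there is an $n_0$ such that $\tau_n$ is finite and $(x,2^{-n},\tau_n)$ is admissible for $n\ge n_0$. Since $s\alpha=2d-3-s$ and $s>d-2$, we also have $\sum_{n\ge n_0}2^{n(2d-3-s)}\tau_n^{d-1}<\infty$ for $\mu$-almost every $x$. This contradicts Proposition~\ref{ploc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tB}, {\rm(i)$\Rightarrow$(ii)}]
Since $\alpha(d-1)-1=-\frac1{d-1}$, this follows from Theorem~\ref{tspec} and Lemma~\ref{lpolar}.
\end{proof}

\section{Examples}\label{Sex}

All our examples are binary trees of thin boxes which accumulate at a Cantor set. We begin with a single box. Averages are denoted by $\langle u\rangle_A$.

\begin{lemma}\label{lbox}
Let $0<\rho\le r$ and $B=(0,r+2\rho)\times(0,2\rho)^{d-1}$. Put $a=r\rho^{d-2}$ and $\kappa=\rho^{d-1}/r$. For $u\in H^1(B)\cap C(\overline B)$ write $E_B=\int_B|\nabla u|^2$. The following holds with $c$ depending only on $d$.
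\begin{itemize}
\item[\rm(a)] If $C\subset B$ is an axis-parallel cube of side at least $\rho/2$ and $q\in\{2,\bar q\}$, then
\[
|\langle u\rangle_C-\langle u\rangle_B|^2\le c\,\frac{E_B}\kappa,\qquad
\int_{\partial B}|u-\langle u\rangle_B|^q\le c\,a\,\Big(\frac{E_B}\kappa\Big)^{q/2}.
\]
\item[\rm(b)] For each $\Lambda>0$ there is a family of at most $c\,(1+(\Lambda a/\kappa)^{1/2}+a\Lambda^{d-1})$ boxes in $B$ such that $\Lambda\int_{\partial B}u^2\le c\,E_B$ whenever $u$ has mean zero on each of them.
\end{itemize}
\end{lemma}
\begin{proof}
`(a)'. Cut $B$ into $M\le3r/\rho$ consecutive congruent boxes $Q_i$ with all sides in $[\rho,2\rho]$. The Poincar\'e inequality gives $|\langle u\rangle_{Q_i}-\langle u\rangle_{Q_{i+1}}|^2\le c\,\rho^{2-d}\int_{Q_i\cup Q_{i+1}}|\nabla u|^2$. By the Cauchy--Schwarz inequality, $|\langle u\rangle_{Q_i}-\langle u\rangle_B|^2\le c\,M\rho^{2-d}E_B\le c\,E_B/\kappa$ for all $i$. The cube $C$ lies in the union of at most three consecutive $Q_i$, and the Poincar\'e inequality on this union gives the first estimate. The Sobolev trace inequality gives
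\[
\int_{\partial Q_i}|u-\langle u\rangle_{Q_i}|^q\le c\,\rho^{d-1}(\rho^{2-d}E_B)^{q/2}\le c\,\rho^{d-1}(E_B/\kappa)^{q/2}.
\]
Summing over $i$ yields the second estimate.

`(b)'. If $u$ has mean zero on a box $B'$ with shortest side $h$ and diameter $D$, then $\int_{\partial B'}u^2\le c\,D^2h^{-1}\int_{B'}|\nabla u|^2$, by the one-dimensional trace inequality and the Poincar\'e inequality. If $\Lambda\le1/\rho$, cut $B$ into $\lceil(r+2\rho)(\Lambda/\rho)^{1/2}\rceil$ consecutive congruent boxes. For these $h\ge\rho/2$ and $D^2\le c\,\rho/\Lambda$, and their number is as claimed because $a/\kappa=r^2/\rho$. If $\Lambda>1/\rho$, cut $B$ into congruent boxes with all sides in $[\frac1{2\Lambda},\frac1\Lambda]$, and keep those that touch $\partial B$. There are at most $c\,a\Lambda^{d-1}$ of them.
\end{proof}

We now construct the domain. The data are a number $s\in(d-2,d-1]$ and a positive sequence $(m_n)_{n\ge0}$. Put $\theta=2^{-1/s}$, so that $\theta^d<\frac12<\theta$. We assume that
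\begin{equation}\label{em}
m_n\le m_{n+1}\le\theta^{-b}m_n\qquad(n\ge0)
\end{equation}
for some $b\in(0,1)$. Let $\chi=(1-2\theta^d)/(1-\theta^d)$ and $\eps=\chi\theta/(4m_0)$, and define
\[
r_n=\theta^n,\qquad\rho_n=\eps\,r_n^2\,m_n,\qquad a_n=r_n\rho_n^{d-2},\qquad\kappa_n=\rho_n^{d-1}/r_n .
\]
Then $\rho_n/r_n$ decreases geometrically, $\rho_n\le\chi r_{n+1}/4$ and $\rho_n/4\le\rho_{n+1}\le\rho_n$. Moreover,
\begin{equation}\label{eak}
\frac{\kappa_n}{a_n}=\eps\,m_n,\qquad
\kappa_n=\eps^{d-1}r_n^{2d-3}m_n^{d-1},\qquad
2a_{n+1}\le\vartheta\,a_n,
\end{equation}
where $\vartheta=\theta^{(1-b)(d-2)}<1$. The last inequality uses $2\theta^{d-1}\le1$. Constants may from now on depend on the data.

Extend the standard basis of $\R^d$ by $e_{j+d}=e_j$. For a word $\omega\in\{-1,1\}^n$ write $|\omega|=n$, let $\omega|j$ be its initial part of length $j$, and let $\omega'=\omega|(n-1)$ be its parent. Put $p_\omega=\sum_{j=1}^n\omega_jr_je_j$. Let $I_\omega$ be the segment $[p_{\omega'},p_\omega]$, and for the empty word let $I_\emptyset=[-e_d,0]$. Define
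\[
B_\omega=I_\omega+(-\rho_{|\omega|},\rho_{|\omega|})^d,\qquad
\Omega=\bigcup_\omega B_\omega,\qquad
K=\Big\{\sum_{j=1}^\infty\omega_jr_je_j:\omega_j=\pm1\Big\}.
\]

\begin{lemma}\label{lgeom}
The set $\Omega$ is a rough domain, $K\subset\Gamma\subset K\cup\bigcup_\omega\partial B_\omega$ and $0<\ch^s(K)<\infty$. No point lies in more than three of the boxes. If
\begin{equation}\label{ediv}
\sum_n\frac1{2^n\kappa_n}=\infty,
\end{equation}
then $K$ is polar and $\Ht=H^1(\Omega)$.
\end{lemma}
\begin{proof}
We measure distances in the maximum norm. Let $|\omega|=n\ge1$, let $\tilde\omega$ be the sibling of $\omega$, and let $T_\omega$ be the closure of the union of the $I_\xi$ over all proper descendants $\xi$ of $\omega$. The function $y\mapsto\omega_n(y-p_{\omega'})\cdot e_n$ is at least $r_n-\sum_{j\ge1}r_{n+jd}=\chi r_n$ on $T_\omega$. It is at most $0$ on $I_{\omega'}\cup I_{\tilde\omega}\cup T_{\tilde\omega}$.

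Consequently a segment $I_\xi$ has distance at least $\chi r_{|\xi|+1}$ from $K$, and from every $I_\zeta$ with $|\zeta|\ge|\xi|$ such that $\zeta$ is not $\xi$, its sibling or one of its children. So the closures of two boxes meet only if their segments have a common endpoint. Boxes whose closures share a point therefore belong to one vertex of the tree, and there are at most three of them. Also
\begin{equation}\label{edist}
c^{-1}r_{|\omega|}\le\dist(y,K)\le c\,r_{|\omega|}\qquad(y\in\overline{B_\omega}).
\end{equation}
This gives the inclusions for $\Gamma$. Two points of $K$ whose signs first differ at the index $j$ have distance between $\chi r_j$ and $c\,r_j$. Since $2^jr_j^s=1$, the natural covers and the mass distribution principle give $0<\ch^s(K)<\infty$. By \eqref{eak}, $\sigma(\Gamma)\le\sigma(K)+c\sum2^na_n<\infty$. Clearly $\Omega$ is bounded and connected.

Assume \eqref{ediv} and write $Z_n=1/(2^n\kappa_n)$. Let
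\[
\psi_n=0\vee\frac{r_n-\dist(\cdot,K)}{r_n-r_{n+1}}\wedge1 .
\]
The gradients of the $\psi_n$ are carried by disjoint sets. By \eqref{edist}, the gradient of $\psi_n$ vanishes on $B_\omega$ unless $\big||\omega|-n\big|\le c$. So $E(\psi_n)\le c/Z_n$. The function $\sum_{n=M}^NZ_n\psi_n/\sum_{n=M}^NZ_n$ has values in $[0,1]$, equals $1$ near $K$, vanishes where $\dist(\cdot,K)\ge r_M$ and has energy at most $c/\sum_{n=M}^NZ_n$. Choosing first $M$ and then $N$ large shows that $K$ is polar.

Let $(u_m)$ be the resulting sequence. If $u\in H^1(\Omega)$ is bounded, then $u\,(1-u_m)\to u$ in $H^1(\Omega)$. So the functions vanishing near $K$ are dense in $H^1(\Omega)$. Near each point of $\overline\Omega\setminus K$, the set $\Omega$ coincides with the union $U$ of the boxes at one vertex. Since $U$ is star-shaped with respect to a ball, dilation and mollification show that $C^\infty(\overline U)$ is dense in $H^1(U)$. A partition of unity gives $\Ht=H^1(\Omega)$.
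\end{proof}

For $u\in V$ write $u_\omega=\langle u\rangle_{B_\omega}$, $E_\omega=\int_{B_\omega}|\nabla u|^2$ and $\Delta_\omega=u_\omega-u_{\omega'}$. Then $\sum_\omega E_\omega\le3E(u)$. The boxes $B_\omega$ and $B_{\omega'}$ share a cube of side $2\rho_{|\omega|}$, so Lemma~\ref{lbox}(a) gives
\begin{equation}\label{eDelta}
|\Delta_\omega|^2\le c\,(E_\omega+E_{\omega'})/\kappa_{|\omega|}.
\end{equation}

\begin{lemma}\label{ltree}
Let $\Phi$ be a Young function such that $\Phi(t)/t^{\bar q}$ is non-increasing. There is a $c>0$ such that for all $N\ge0$ and all $u\in V$ with $E(u)\le1$,
\[
\sum_{|\omega|\ge N}\int_{\partial B_\omega}\Phi(|u-u_{\omega|N}|)\le c\,M_N,
\qquad\text{where }M_N=\sup_{n\ge N}a_n\,\Phi(\kappa_n^{-1/2}).
\]
\end{lemma}
\begin{proof}
One has $\Phi(yt)\le\max(y^2,y^{\bar q})\,\Phi(t)$ for $y,t\ge0$. Since $E_\omega\le1$, Lemma~\ref{lbox}(a) and \eqref{eDelta} give
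\[
\int_{\partial B_\omega}\Phi(|u-u_\omega|)\le c\,M_NE_\omega,\qquad
a_{|\xi|}\,\Phi(|\Delta_\xi|)\le c\,M_N(E_\xi+E_{\xi'})
\]
for $|\omega|\ge N$ and $|\xi|>N$. For $x_j\ge0$ one has $\sum_{j\ge1}x_j\le2\max_jj^2x_j$, and hence $\Phi(\sum x_j)\le c\sum j^{2\bar q}\Phi(x_j)$. Apply this, with $n=|\omega|$, to
\[
|u-u_{\omega|N}|\le|u-u_\omega|+\sum_{i=0}^{n-N-1}|\Delta_{\omega|(n-i)}| .
\]
By \eqref{eak}, the $2^i$ boxes that lie $i$ generations below $\xi$ have total surface area at most $c\,\vartheta^ia_{|\xi|}$. So the sum to be estimated is at most
\[
c\,M_N\sum_\omega E_\omega+c\sum_{i\ge0}(i+2)^{2\bar q}\,\vartheta^i\sum_{|\xi|>N}a_{|\xi|}\,\Phi(|\Delta_\xi|)\le c\,M_N .\qedhere
\]
\end{proof}

Suppose that \eqref{ediv} holds. By Lemma~\ref{lpolar}, the set $\Gamma_\sigma$ is contained in $\bigcup\partial B_\omega$ up to a null set. If $M_0<\infty$, then Lemma~\ref{ltree} gives $\|\Tr u\|_{L_\Phi(\Gamma)}\le c\,\|u\|_{H^1(\Omega)}$ on $V$. By density and Proposition~\ref{pAE}(c),
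\begin{equation}\label{econt}
\Tr\colon H^1(\Omega)\to L_\Phi(\Gamma)\text{ is everywhere defined and continuous.}
\end{equation}
This applies in particular to $\Phi(t)=t^2$, for which $M_N=1/(\eps\,m_N)$.

\begin{exam}[Prescribed integrability]\label{xint}
Let $s\in(d-2,d-1]$. Let $\Phi$ be a Young function with $I_s(\Phi)=\infty$ such that $\Phi(t)/t^q$ is non-increasing for some $q\in(2,\bar q)$. With $g$ and $R$ from \eqref{egR}, put $t_n=R^{-1}(r_n)$ and $m_n=1/g(t_n)$.

The ratios $x=t_{n+1}/t_n$ and $y=m_{n+1}/m_n$ satisfy $1\le y\le x^{q-2}$ and $x^2y^{d-1}=\theta^{3-2d}$. So $y^{d-1+2/(q-2)}\le\theta^{3-2d}$. Since $q<\bar q$, the exponent of $y$ exceeds $2d-3$, and \eqref{em} holds. By \eqref{eak},
\[
\kappa_n=\eps^{d-1}\,t_n^{-2},\qquad a_n=\eps^{d-2}/\Phi(t_n).
\]
Hence $M_0<\infty$, and \eqref{ediv} follows from Lemma~\ref{lsum}. By \eqref{econt}, each element of $H^1(\Omega)$ has a trace in $L_\Phi(\Gamma)$. At the same time $K$ is polar and $\ch^s(K)>0$.
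\end{exam}

\begin{exam}[Prescribed growth of the eigenvalues]\label{xspec}
Let $s\in[d-\frac32,d-1]$ and $0<\beta\le\frac1{d-1}$ with $\beta s<1$. Let $(\Lambda_k)$ be positive, non-decreasing and unbounded. Assume that $\Lambda_k/k^\beta$ is non-increasing and that $\sum k^{\alpha(s)-1}\Lambda_k^{1-d}=\infty$. Put $m_n=\Lambda_{2^n}$. Then \eqref{em} holds with $b=\beta s$. Also $1/(2^n\kappa_n)=\eps^{1-d}\,2^{n\alpha(s)}\Lambda_{2^n}^{1-d}$, so \eqref{ediv} follows by Cauchy condensation. Thus $K$ is polar and $\ch^s(K)>0$.

Fix $N$. Require that $u_\omega=0$ for all $|\omega|=N$. On each box of generation $n<N$ impose the conditions of Lemma~\ref{lbox}(b) with $\Lambda=m_N$. Since $m_N/m_n\le2^{N-n}$, $m_N^{d-1}\le c\,2^N$ and $\sum2^na_n<\infty$, the number of conditions is at most
\[
2^N+c\sum_{n<N}2^n\big(1+2^{(N-n)/2}+a_n\,m_N^{d-1}\big)\le c_2\,2^N,
\]
with $c_2$ independent of $N$. If $u\in V$ satisfies them, then Lemmas~\ref{lbox}(b) and~\ref{ltree} give
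\[
m_N\,\|\Tr u\|_2^2\le c\,E(u).
\]
The conditions define a closed subspace $X$ of finite codimension in $H^1(\Omega)$. So $V\cap X$ is dense in $X$, and by \eqref{econt} the inequality holds on $X$.

By Proposition~\ref{pAE}(b), every subspace of the domain of $\widehat E$ of dimension greater than $c_22^N$ contains a $\varphi\ne0$ whose minimizer lies in $X$. For this function $\widehat E(\varphi)\ge m_N\|\varphi\|_2^2/c$. Since $m_N\to\infty$, the min-max principle shows that the positive spectrum is discrete and that $\lambda_k\ge\Lambda_{2^N}/c$ for $k\ge c_22^N$. As $\Lambda_{2k}\le2\Lambda_k$ and $\lambda_1>0$, it follows that $\lambda_k\ge\Lambda_k/c$ for all $k$. Replacing $\Omega$ by $c^{-1}\Omega$ multiplies the eigenvalues by $c$. So we can arrange that $\lambda_k\ge\Lambda_k$ for all $k$.
\end{exam}

\begin{proof}[End of the proof of Theorems~\ref{tA}, \ref{tO} and~\ref{tB}]
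Take $s=d-1$ in Examples~\ref{xint} and~\ref{xspec}. Then $\sigma(K)>0$, so the trace is not unique by Lemma~\ref{lpolar}. This proves (ii)$\Rightarrow$(i) in Theorems~\ref{tO} and~\ref{tB}. The choice $\Phi(t)=t^{q_d}$ gives the last statement of Theorem~\ref{tA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tC}]
Let $s_0$ be the asserted bound. In (a) one has $s_0\in(d-2,d-1]$ and $q(s_0)=q$. So for $\Phi(t)=t^q$ the integral $I_s(\Phi)$ is finite exactly when $s>s_0$. In (b) one has $s_0\in[d-\frac32,d-1]$ and $\beta s_0<1$, and $\sum k^{\alpha(s)-1-\beta(d-1)}$ is finite exactly when $s>s_0$. If $s_0<d-1$, the bounds follow from Theorems~\ref{tint} and~\ref{tspec}. If $s_0=d-1$, they follow from $\sigma(\Gamma)<\infty$. They are attained in Examples~\ref{xint} and~\ref{xspec} with $s=s_0$, $\Phi(t)=t^q$ and $\Lambda_k=k^\beta$.
\end{proof}

The last example shows that the conditions of Theorem~\ref{tA} do not imply the density condition of \cite{Sau}.

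\begin{exam}\label{xdens}
Let $q\in(q_d,\bar q)$, $s=d-1$ and $m_n=r_n^{-b}$. By \eqref{eak}, the sequence $2^{-n}\kappa_n^{-q/2}$ decreases geometrically if $b<1$ is close enough to $1$. Since $a_n\le c\,2^{-n}$, Lemma~\ref{ltree} bounds $\|u\|_{L_q(\Gamma\setminus K)}$ by $c\,\|u\|_{H^1(\Omega)}$ for $u\in V$. At a point of $K$, the value of $u$ is the limit of the $u_\omega$ along the corresponding branch. So \eqref{eDelta} gives
\[
\|u-u_\emptyset\|_{L_q(K)}\le c\sum_{n\ge1}\Big(2^{-n}\sum_{|\omega|=n}|\Delta_\omega|^q\Big)^{1/q}
\le c\,E(u)^{1/2}\sum_{n\ge1}2^{-n/q}\kappa_n^{-1/2}.
\]
Hence condition (iii) of Theorem~\ref{tA} holds.

On the other hand, let $y\in K$. By \eqref{edist} and the separation of the points of $K$, the cube $Q(y,r_n)$ meets only boxes of generations $j\ge n-c$, and at most $c\,2^{j-n}$ boxes of generation $j$. So $|\Omega\cap Q(y,r_n)|\le c\,a_n\rho_n=o(r_n^d)$. Thus $\Omega$ has density zero at every point of $K$, although $\sigma(K)>0$.
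\end{exam}

\begin{thebibliography}{AFP}

\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco and D. Pallara, {\it Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem[AE]{AE} W. Arendt and A.F.M. ter Elst, The Dirichlet-to-Neumann operator on rough domains. {\it J. Differential Equations} {\bf 251} (2011), 2100--2124. Numbering as in arXiv:1005.0875.

\bibitem[AW]{AW} W. Arendt and M. Warma, The Laplacian with Robin boundary conditions on arbitrary domains. {\it Potential Anal.} {\bf 19} (2003), 341--363.

\bibitem[BS]{BS} P. Bella and M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. {\it Comm. Pure Appl. Math.} {\bf 74} (2021), 453--477.

\bibitem[BG]{BG} D. Bucur and A. Giacomini, A variational approach to the isoperimetric inequality for the Robin eigenvalue problem. {\it Arch. Ration. Mech. Anal.} {\bf 198} (2010), 927--961.

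\bibitem[Dan]{Dan} D. Daners, Robin boundary value problems on arbitrary domains. {\it Trans. Amer. Math. Soc.} {\bf 352} (2000), 4207--4236.

\bibitem[Dav]{Dav} E.B. Davies, {\it Heat kernels and spectral theory}. Cambridge University Press, 1989.

\bibitem[Guo]{Guo} C.-Y. Guo, Sharp capacity estimates in $s$-John domains. arXiv:1412.2468.

\bibitem[HKT]{HKT} P. Haj{\l}asz, P. Koskela and H. Tuominen, Sobolev embeddings, extensions and measure density condition. {\it J. Funct. Anal.} {\bf 254} (2008), 1217--1234.

\bibitem[KM]{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations. {\it Acta Math.} {\bf 172} (1994), 137--161.

\bibitem[Mat]{Mat} P. Mattila, {\it Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem[Sau]{Sau} M. Sauter, Uniqueness of the approximative trace. {\it Indiana Univ. Math. J.} {\bf 69} (2020); arXiv:1607.07109.

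\end{thebibliography}

\end{document}
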